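\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\PV}{\mathcal{PV}}
\newcommand{\TS}{\mathcal{TS}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mov}{\mathrm{mov}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of hyperbolic localization]{A short proof of hyperbolic
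localization for the Donaldson-Thomas sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Descombes' theorem that hyperbolic localization takes
the Donaldson-Thomas sheaf of an oriented d-critical algebraic space with a
$\C^\ast$-action to a shift of the Donaldson-Thomas sheaf of the fixed locus.
The proof covers perverse sheaves, monodromic mixed Hodge modules and
polarizations. Earlier proofs construct an isomorphism exchanging hyperbolic
localization with vanishing cycles, and then establish its compatibilities. We
replace it by a vanishing statement, which we apply to one self-dual square of
constant sheaves. The compatibilities then follow from naturality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}

Let $\C^\ast$ act on an oriented d-critical algebraic space $(X,s)$,
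preserving $s$. Descombes \cite{Des22} showed that the Donaldson-Thomas sheaf
$P_{X,s}$ obeys the same Białynicki-Birula formula as the intersection complex
of a smooth variety. In particular, its compactly supported cohomology on the
attracting space is a sum of shifted cohomological DT invariants of the fixed
components. The purpose of this paper is to give a simpler proof.

\subsection*{The Donaldson-Thomas perverse sheaf}

A d-critical structure \cite{Joy} presents $X$, étale locally, as the critical
locus of a function $f$ on a smooth scheme $U$. Given an orientation, Brav,
Bussi, Dupont, Joyce and Szendrői \cite{BBDJS} glue the sheaves of vanishing
cycles $\PV_{U,f}$ into a perverse sheaf $P_{X,s}$. It underlies a monodromic
mixed Hodge module and carries a polarization
$\Sigma_{X,s}:P_{X,s}\to\D P_{X,s}$. We write $\LL^{1/2}$ for the monodromic
square root of $\LL=\Q(-1)[-2]$. On constructible complexes it acts as the
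shift $[-1]$.

\subsection*{Hyperbolic localization}

A space $Y$ with a $\C^\ast$-action has a fixed space $Y^0$, an attracting
space $Y^+$ and a repelling space $Y^-$ \cite{Bra,DG,Ric}. They fit in
diagrams
\[
Y\xleftarrow{\ \eta^\pm\ }Y^\pm\xrightarrow{\ p^\pm\ }Y^0,
\]
where $p^+$ and $p^-$ take the limit of an orbit at $0$ and at $\infty$. We put
$\HL^\pm=(p^\pm)_!(\eta^\pm)^\ast$. Braden defined a natural transformation
\[
S_Y:\D\,\HL^-\,\D=(p^-)_\ast(\eta^-)^!\longrightarrow\HL^+ .
\]

\subsection*{The main result}

The fixed space $X^0$ inherits a d-critical structure $s^0$ and an orientation
(Lemma \ref{lemorient}). Let $X^0_\pi$, $\pi\in\Pi$, be its connected
components, and let $\Ind_\pi$ be the signed number of contracting weights of
the tangent-obstruction complex along $X^0_\pi$.

\begin{theorem}[{\cite[Theorem 4.2]{Des22}}; Theorem \ref{main} below]
Let $(X,s)$ be an oriented d-critical algebraic space, quasi-separated and
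locally of finite type over $\C$, and let $\C^\ast$ act on $X$ preserving $s$.
There are natural isomorphisms of shifted perverse sheaves and of shifted
monodromic mixed Hodge modules
\[
\beta^\pm_{X,s}:(p^\pm)_!(\eta^\pm)^\ast P_{X,s}\xrightarrow{\ \simeq\ }
\bigoplus_{\pi\in\Pi}\LL^{\pm\Ind_\pi/2}P_{X^0_\pi,s^0_\pi},
\]
and they are compatible with the polarizations.
\end{theorem}

\subsection*{Sketch of the proof}

Call an equivariant complex \emph{negligible} if $\HL^+$ kills it. On a smooth
affine chart $U$, restriction maps and Gysin maps connect $\Q_U$ to a shift of
$\Q_{U^0}$ in two ways, through $U^+$ and through $U^-$. The resulting square
commutes, its Verdier dual is the square of the inverse action, and its four
arrows have negligible cones (Lemma \ref{lemsquare}).

The key step is that $\HL^+\phi_fF=0$ whenever $F$ is negligible (Proposition
\ref{propvanish}). Thus $\HL^+\phi_f$ inverts the square, and this is the
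theorem on a chart. The isomorphism so obtained is the value of a functor on
maps of constant sheaves. It is therefore respected by any natural
transformation, and in particular by étale pullback, Thom-Sebastiani and
duality.

Any two equivariant charts are linked by étale maps and by products with
$(\C,t^2)$ and $(\C^2,yz)$ (Lemma \ref{lemcompare}). Only the last operation
can change the local isomorphism, and it does so by a universal sign. Once this
sign is normalized away, the local isomorphisms glue.

\subsection*{Relations to other works}

On a single chart the result goes back to the integral identity of Kontsevich
and Soibelman \cite[Theorem 13]{KS}. Szendrői \cite[Section 8.4]{Sze} proposed
the use of hyperbolic localization in DT theory. The global theorem is due to
Descombes \cite{Des22}. It was proved again, and extended to stacks, by Kinjo,
Park and Safronov \cite{KPS} and by Descombes \cite{Des25}. We do not treat
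these extensions. The plan of working on equivariant charts and checking
invariance under stabilization is taken from \cite{Des22}.

These three proofs rest on an isomorphism
$\HL^+\phi_f\simeq\phi_{f^0}\HL^+$; for that isomorphism see also \cite{Ric},
\cite[Proposition 5.4.1]{Nak} and \cite{Pha}. In \cite{Des22} most of the
labour goes into building it, together with a Białynicki-Birula isomorphism for
smooth maps, and comparing both with pullback, monodromy, Thom-Sebastiani and
duality. We neither construct nor quote these isomorphisms. We also do without
attracting spaces in analytic geometry, the theorem that $U^+\to U^0$ is an
affine bundle, and the equivariant comparison theorem
\cite[Proposition 2.44]{Joy}. Besides the standard sheaf formalism and the
definition of $P_{X,s}$, our inputs are Braden's theorem on a smooth affine
variety and the existence of equivariant charts.

Several devices are borrowed. Reducing an isomorphism to the vanishing of the
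cone of a restriction map is also the first step in Braden's proof \cite{Bra}.
Reaching nearby cycles through twists by local systems on $\C^\ast$ is an idea
of Beilinson \cite{Bei}. The pointwise gluing in Lemma \ref{lemorient} imitates
Joyce's description of the fibres of the canonical bundle. The proof of Lemma
\ref{lemcompare} combines two substitutions from the proofs of
\cite[Theorem 2.20, Proposition 2.23]{Joy} with the operator square root in
Palais' proof of the Morse lemma \cite{Pal}. The square root replaces the
induction on coordinates in \cite[Lemma 5.1]{Des22}.

\section{Classical Białynicki-Birula decomposition}

\subsection{The localization functors}\label{secthl}

All spaces are quasi-separated and locally of finite type over $\C$, and points
are $\C$-points. Complexes are constructible, with coefficients in $\Q$. A
complex on a closed subspace is identified with its direct image. Shifts act on
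the left: $F[k]=\Q[k]\otimes F$.

We use the formalism of monodromic mixed Hodge modules in which the theorem is
stated; see \cite{Sai}, \cite[Section 2.10]{BBDJS} and, for algebraic spaces,
\cite{Tub}. The forgetful functor $rat$ to constructible complexes commutes
with the operations below. It detects isomorphisms, and it is exact and
faithful on the abelian categories.

If $Y$ is affine, $Y^+$ and $Y^-$ are closed subschemes with intersection
$Y^0$. If $Z\subset Y$ is closed and invariant, then $Z^\pm=Z\times_YY^\pm$. If
$W\to Y$ is equivariant and étale, then
\begin{equation}\label{eqetale}
W^0=W\times_YY^0,\qquad W^\pm=W^0\times_{Y^0}Y^\pm
\end{equation}
by \cite[Lemmas 1.10, 1.11]{Ric}. By base change, $\HL^\pm$ commutes with
equivariant closed direct images and equivariant étale pullbacks. So does $S$,
which is made of adjunction and base change maps
(\cite[Section 2]{Bra}, \cite[Section 2]{Ric}). In particular, $\HL^\pm$ and
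$S$ are the identity on complexes supported on $Y^0$. By the Künneth formula,
$\HL^\pm$ commutes with external products.

A complex $F$ is \emph{equivariant} if its pullbacks along the action and the
projection $\C^\ast\times Y\to Y$ are isomorphic. By smooth base change, this
property is preserved by direct images along equivariant maps.

\begin{theorem}[{Braden \cite[Theorem 1 and Section 3]{Bra}}]\label{braden}
Let $U$ be a smooth affine variety with a $\C^\ast$-action and let $F$ be an
equivariant complex on $U$. Then $S_U:(p^-)_\ast(\eta^-)^!F\to\HL^+F$ is an
isomorphism.
\end{theorem}

\begin{definition}
A complex $F$ on such a $U$ is \emph{negligible} if it is equivariant and
$\HL^+F=0$. By Theorem \ref{braden}, the last condition may be replaced by
$(p^-)_\ast(\eta^-)^!F=0$.
\end{definition}

\subsection{A self-dual square}\label{sectsquare}

Let $U$ be smooth and affine of dimension $n$, with a $\C^\ast$-action. Assume
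that the numbers $d^+,d^0,d^-$ of contracting, zero and repelling weights of
$T_xU$ do not depend on $x\in U^0$. Homogeneous local coordinates at $x$ give
an equivariant map $U\to T_xU$ which is étale on an invariant neighbourhood of
$x$. By \eqref{eqetale}, $U^0$ and $U^\pm$ are therefore smooth, of dimensions
$d^0$ and $d^0+d^\pm$, and $U^+$ meets $U^-$ transversally along $U^0$.
Consider the square
\begin{equation}\label{square}
\begin{tikzcd}
\Q_{U^-}[-2d^+]\arrow[r]\arrow[d] & \Q_U\arrow[d]\\
\Q_{U^0}[-2d^+]\arrow[r] & \Q_{U^+}
\end{tikzcd}
\end{equation}
whose vertical arrows are restrictions and whose horizontal arrows are Gysin
maps.

\begin{lemma}\label{lemsquare}
The square \eqref{square} commutes, and its four arrows have negligible cones.
Its Verdier dual is the square of the inverse action, shifted by $[2n]$.
\end{lemma}

\begin{proof}
Commutativity means that the Thom class of $U^-$ in $U$ restricts to the Thom
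class of $U^0$ in $U^+$. This holds by transversality.

Up to shift, the vertical cones are the $!$-extensions of the constant sheaves
of $U^-\setminus U^+$ and $U\setminus U^+$, so $(\eta^+)^\ast$ kills them. The
horizontal cones are the $\ast$-extensions of the constant sheaves of
$U\setminus U^-$ and $U^+\setminus U^-$, so $(\eta^-)^!$ kills them. All four
are equivariant, hence negligible.

Poincaré duality exchanges restrictions and Gysin maps. After a shift by
$[-2n]$, it takes the corners $\Q_U$, $\Q_{U^+}$, $\Q_{U^-}[-2d^+]$,
$\Q_{U^0}[-2d^+]$ to $\Q_U$, $\Q_{U^+}[-2d^-]$, $\Q_{U^-}$, $\Q_{U^0}[-2d^-]$.
\end{proof}

\section{Critical Białynicki-Birula decomposition}

\subsection{The functor of vanishing cycles}

Let $f:U\to\C$ be regular and let $j$ be the inclusion of $\{f\neq0\}$. We
regard the nearby cycles $\psi_fF$ and the vanishing cycles
$\phi_fF=(R\Gamma_{\{\re f\leq0\}}F)|_{f=0}$ as constructible complexes on $U$.
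With $T$ the monodromy, there are distinguished triangles \cite{MasNotes}
\begin{gather}
\phi_fF\longrightarrow F|_{f=0}\longrightarrow\psi_fF\xrightarrow{+1},
\label{milnor}\\
(j_\ast j^\ast F)|_{f=0}\longrightarrow\psi_fF\xrightarrow{\,T-1\,}\psi_fF
\xrightarrow{+1}.\label{wang}
\end{gather}
The functor $\phi_f$ commutes with étale pullbacks and closed direct images. It
lifts, with these properties, to a functor from complexes of mixed Hodge modules
to complexes of monodromic ones.

The construction of $P_{X,s}$ uses two natural transformations:
\begin{gather}
\D\phi_fF\xrightarrow{\ \simeq\ }\phi_f\D F,\label{dual}\\
\TS:\phi_{f\boxplus g}(F\boxtimes G)\longrightarrow\phi_fF\boxtimes\phi_gG.
\label{ts}
\end{gather}
The first is the duality isomorphism \cite{MasD}. The second is restriction to
$\{f=g=0\}$ followed by the Thom-Sebastiani isomorphism \cite{MasTS}. Both are
built from restrictions and local cohomology along preimages of subsets of $\C$
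or $\C^2$. By base change, they are compatible with closed direct images.

\begin{proposition}\label{propvanish}
Let $U$ be smooth and affine with a $\C^\ast$-action, and let $f$ be invariant.
If $F$ is negligible, then $\HL^+\phi_fF=0$.
\end{proposition}

\begin{proof}
Let $f^0$ and $j^0$ be the restrictions of $f$ and $j$ to the fixed loci. We
have $f\circ\eta^\pm=f^0\circ p^\pm$. For complexes $G$ on $U$ and $K$ on $\C$,
the projection formula and base change therefore give
\begin{align*}
\HL^+(G\otimes f^\ast K)&\simeq\HL^+G\otimes(f^0)^\ast K,\\
(p^-)_\ast(\eta^-)^!\,j_\ast j^\ast G&\simeq
(j^0)_\ast(j^0)^\ast\,(p^-)_\ast(\eta^-)^!G.
\end{align*}
So negligible complexes are stable under $-\otimes f^\ast K$ and under
$j_\ast j^\ast$. Taking $K=\Q_{\{0\}}$, they are also stable under restriction
to $\{f=0\}$.

Let $L$ be a local system on $\C^\ast$, extended by zero to $\C$, and let $L_1$
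be its nearby fibre. Apply \eqref{wang} to $F\otimes f^\ast L$. The first term
is negligible, and the other two are $\psi_fF\otimes L_1$ with the diagonal
monodromy. Hence $T\otimes T_L-1$ is an automorphism of
$(\HL^+\psi_fF)\otimes L_1$.

Now let $\Lambda$ be a stalk of a cohomology sheaf of $\HL^+\psi_fF$. It is a
finite-dimensional vector space with an automorphism $T$. Choose $L$ so that
$L_1$ is the dual representation $\Lambda^\vee$. Then $T\otimes T_L-1$ is
injective on $\Lambda\otimes\Lambda^\vee$ and kills $\mathrm{id}_\Lambda$, so
$\Lambda=0$. Thus $\HL^+\psi_fF=0$. As $F|_{f=0}$ is negligible, \eqref{milnor}
gives the result.
\end{proof}

\subsection{Localization of the sheaf of vanishing cycles}

By a \emph{model} we mean a pair $(U,f)$, with $U$ as in Section
\ref{sectsquare} and $f$ an invariant function which is zero at all its
critical points. Since $df$ is invariant, its normal components vanish along
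$U^0$, and so $\Crit(f^0)=\Crit(f)^0$ as schemes. Put $\Ind=d^+-d^-$ and
\[
\PV_{U,f}=\LL^{-n/2}\phi_f\Q_U.
\]
This is a perverse sheaf supported on $\Crit(f)$. Poincaré duality and
\eqref{dual} give its polarization $\sigma_{U,f}:\PV_{U,f}\to\D\PV_{U,f}$.

\begin{proposition}\label{proplocal}
Let $(U,f)$ be a model. The functor $\LL^{-n/2}\HL^\pm\phi_f$ inverts both
arrows of the diagram
\begin{equation}\label{zigzag}
\Q_U\longrightarrow\Q_{U^\pm}\longleftarrow\LL^{d^\pm}\Q_{U^0},
\end{equation}
formed by a restriction and a Gysin map. It thus yields an isomorphism of
complexes of monodromic mixed Hodge modules
\[
\beta^\pm_U:\HL^\pm\PV_{U,f}\xrightarrow{\ \simeq\ }
\LL^{\pm\Ind/2}\PV_{U^0,f^0}.
\]
\end{proposition}

\begin{proof}
Inverting the action exchanges the two signs, so consider $+$. Both arrows are
morphisms of complexes of mixed Hodge modules. Their images are invertible after
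applying $rat$, by Lemma \ref{lemsquare} and Proposition \ref{propvanish}, and
hence are invertible. Finally, $\HL^+\phi_f\Q_{U^0}=\phi_{f^0}\Q_{U^0}$, and
$d^+-n/2=\Ind/2-d^0/2$.
\end{proof}

The functor $\HL^+\phi_f$ inverts the whole commutative square \eqref{square}.
So, on constructible complexes, $\beta^+_U$ is also induced by
\begin{equation}\label{zigzag2}
\Q_U\longleftarrow\Q_{U^-}[-2d^+]\longrightarrow\Q_{U^0}[-2d^+].
\end{equation}
The source and target of $\beta_U^\pm$ lie in one shift of the abelian category,
where $rat$ is faithful. We may therefore check all further identities on
constructible complexes.

\subsection{Compatibility with étale maps and with duality}

\begin{proposition}\label{propetale}
Let $u:(W,f\circ u)\to(U,f)$ be an equivariant étale map of models. Then
$\beta_W^+=(u^0)^\ast\beta_U^+$.
\end{proposition}

\begin{proof}
The map $(u^0)^\ast\beta^+_U$ is induced by the pullback of \eqref{zigzag} to
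$W$. By \eqref{eqetale}, $W^0=u^{-1}(U^0)$, and the closed subscheme $W^+$ of
$u^{-1}(U^+)$ is also open. The restriction $u^\ast\Q_{U^+}\to\Q_{W^+}$ thus
gives a morphism from the pulled back diagram to the diagram \eqref{zigzag} of
$W$ which is the identity at both ends. Apply $\HL^+\phi_{f\circ u}$.
\end{proof}

\begin{proposition}\label{propdual}
For a model $(U,f)$, the map $S_U:\D\HL^-\PV_{U,f}\to\HL^+\D\PV_{U,f}$ satisfies
\[
\beta_U^+\circ\HL^+(\sigma_{U,f}^{-1})\circ S_U\circ\D\beta^-_U
=\pm\,\LL^{\Ind/2}\sigma_{U^0,f^0}^{-1}.
\]
The sign depends only on $(d^+,d^0,d^-)$.
\end{proposition}

\begin{proof}
For any complex $G$ on $U$, consider the map
\[
\kappa_G:\D\HL^-\phi_fG\xrightarrow{\ S_U\ }\HL^+\D\phi_fG
\xrightarrow{\ \eqref{dual}\ }\HL^+\phi_f\D G,
\]
which is natural in $G$. Let $G$ run through the diagram
$\Q_U\to\Q_{U^-}\leftarrow\Q_{U^0}[-2d^-]$, shifted by $[n]$, and write $G_1$
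and $G_3$ for its first and last terms. The sources of the maps $\kappa_G$ form
the diagram that defines $\D\beta^-_U$. By Lemma \ref{lemsquare}, $\D G$ runs
through \eqref{zigzag2}, shifted by $[n]$, so the targets form a diagram that
defines $\beta^+_U$. Naturality gives
\[
\beta^+_U\circ\kappa_{G_1}\circ\D\beta^-_U=\kappa_{G_3}.
\]
By definition, $\kappa_{G_1}$ is $\HL^+(\sigma_{U,f}^{-1})\circ S_U$. The
complex $G_3$ is supported on $U^0$, where $\HL^\pm$ and $S_U$ are the identity,
so $\kappa_{G_3}$ is the shift of $\sigma^{-1}_{U^0,f^0}$. Signs enter these
identifications only through the conventions for shifting Poincaré duality, and
these depend only on the dimensions.
\end{proof}

\subsection{Compatibility with the Thom-Sebastiani isomorphism}

Let $q$ be a nondegenerate quadratic form on a vector space $E$ of dimension
$e$. A \emph{unit volume} is one of the two forms
$v=\pm dt_1\wedge\dots\wedge dt_e$, where $q=\sum t_k^2$. It orients the
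vanishing sphere, and so selects an integral generator $\gamma_v$ of the line
$\PV_{E,q}=H^e(E,\{\re q>0\})$ \cite[Example 2.14]{BBDJS}.

If $\C^\ast$ acts linearly on $E$ and preserves $q$, we call $(E,q)$ a
\emph{quadratic representation}. It is a model with $\Ind=0$. Since $q$ pairs
opposite weight spaces, it is an orthogonal sum of pieces of two kinds, for
which we fix unit volumes:
\begin{itemize}
\item the \emph{line} $(\C,t^2)$, with trivial action and $v=dt$;
\item the \emph{planes} $(\C^2,yz)$, with action
$\lambda\cdot(y,z)=(\lambda^wy,\lambda^{-w}z)$ for some $w>0$, and
$v=\frac{\sqrt{-1}}{2}\,dy\wedge dz$.
\end{itemize}

\begin{proposition}\label{propts}
Let $(U,f)$ be a model and $(E,q)$ a quadratic representation. Then
\[
\TS\circ\beta^+_{U\times E}=(\beta^+_U\boxtimes\beta^+_E)\circ\HL^+(\TS).
\]
For the line, $\beta^+_E$ is the identity. For a plane, the map
$\beta^+_E:\PV_{E,q}\to\Q$ sends $\gamma_v$ to a sign $c\in\{\pm1\}$ which does
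not depend on $w$.
\end{proposition}

\begin{proof}
Restrictions and Thom classes are multiplicative. So the diagram \eqref{zigzag}
of $U\times E$ is the termwise external product of the diagrams of $U$ and $E$.
Its shifts are even, so no sign arises. Evaluate on its three terms the natural
transformation
\[
\HL^+(\TS):\HL^+\phi_{f\boxplus q}(F\boxtimes G)\longrightarrow
\HL^+\phi_fF\boxtimes\HL^+\phi_qG.
\]
On the last term it is the map $\TS$ of $U^0\times E^0$. This proves the
formula.

For the line, both arrows of \eqref{zigzag} are identities. For a plane we use
\eqref{zigzag2}, in which $w$ does not appear. As $q$ vanishes on
$E^-=\{y=0\}$, we have $\phi_q\Q_{E^-}=\Q_{E^-}$. Hence $(\beta_E^+)^{-1}(1)$ is
the image in $H^2(E,\{\re q>0\})$ of the Thom class of $E^-$. The integral
homology of this pair is generated by the disc $\{z=\bar y,\ |y|\leq1\}$, which
meets $E^-$ once and transversally. So $(\beta_E^+)^{-1}(1)=\pm\gamma_v$.
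\end{proof}

\section{Białynicki-Birula decomposition on a d-critical algebraic space}

\subsection{D-critical spaces and the Donaldson-Thomas sheaf}

A \emph{chart} of $(X,s)$ is a smooth affine scheme $U$ with a function $f$ and
an étale map $R_U:=\Crit(f)\to X$, such that $s|_{R_U}$ is the class of $f$
modulo $I_U^2$. Here $I_U$ is the ideal of $R_U$, and $f$ vanishes on
$R_U^\red$. An \emph{étale map of charts} is an étale map which preserves the
functions and the maps to $X$. If $q$ is a nondegenerate quadratic form on $E$,
then $(U\times E,f\boxplus q)$ is again a chart.

We recall the defining properties of $s$, of the canonical bundle and of
$P_{X,s}$. As in \cite{Des22}, they are read in the étale topology.
\begin{enumerate}
\item[(D1)] If $(U,f)$ and $(V,g)$ are charts and $\Phi:U\to V$ restricts to a
map $R_U\to R_V$ over $X$, then $f-g\circ\Phi\in I_U^2$
\cite[Theorem 2.1]{Joy}.

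\item[(D2)] The line bundle $K_{X,s}$ on $X^\red$ comes with isomorphisms
$\iota_U:K_{X,s}\to K_U^{\otimes2}$ over $R_U^\red$. They are compatible with
étale maps of charts, and $\iota_{U\times E}=\iota_U\otimes v^{\otimes2}$ for a
unit volume $v$ \cite[Theorem 2.28]{Joy}. An \emph{orientation} is a square
root $K^{1/2}_{X,s}$ of $K_{X,s}$.

\item[(D3)] Call a \emph{framing} of a chart an isomorphism
$\alpha:K^{1/2}_{X,s}\to K_U$ over $R_U^\red$ whose square is $\iota_U$. A
framing gives an isomorphism of monodromic mixed Hodge modules
\[
\omega_{U,\alpha}:P_{X,s}|_{R_U}\to\PV_{U,f},
\]
which carries $\Sigma_{X,s}$ to $\sigma_{U,f}$. These isomorphisms are
compatible with étale maps of charts, and
\[
\omega_{U,-\alpha}=-\omega_{U,\alpha},\qquad
\TS\circ\omega_{U\times E,\alpha\wedge v}=\omega_{U,\alpha}\boxtimes\gamma_v
\]
\cite[Theorems 5.4, 6.9]{BBDJS}.
\end{enumerate}

\subsection{The fixed locus and its orientation}\label{sectfixed}

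Now let $\C^\ast$ act on $X$, preserving $s$. An \emph{equivariant chart} is a
chart which is a model and for which $R_U\to X$ is equivariant. Every fixed
point $x$ lies in one. Indeed, $x$ has an equivariant affine étale neighbourhood
\cite[Section 4.1]{AHR}, and an affine scheme with an invariant d-critical
structure is covered by charts with a compatible action
\cite[Proposition 2.43]{Joy}. Shrinking makes $d^+,d^0,d^-$ constant. The pairs
$(U^0,f^0)$ are charts for the restriction $s^0$ of $s$ to $X^0$, which is thus
a d-critical structure \cite[Corollary 2.45]{Joy}.

The chart at $x$ can be chosen to admit a framing. To see this, shrink it so
that $R_U$ is connected. The local framings form an étale double cover of $R_U$.
The orbit of $x$ is constant, so every $S^1$-orbit in $R_U$ is null-homotopic,
and the action lifts to the cover. By (G3) in Section \ref{secttech}, this cover
extends, near a point above $x$, to an equivariant étale neighbourhood in $U$.

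By Lemma \ref{lemcompare} below, two equivariant charts are linked, near any
fixed point of their overlap, by a chain of the following \emph{moves} and their
inverses:
\begin{center}
an equivariant étale map of charts;\quad product with the line;\\
product with a plane.
\end{center}

Let $x\in R_U^0$. The Hessian of $f$ at $x$ has kernel $T_xX$, so the quadratic
term of $f$ makes $T_xU/T_xX$ a quadratic representation. Hence $d^+-d^-$ is the
number of contracting weights of $T_xX$ minus the number of repelling ones, and
does not depend on the chart. It is also the signed number of contracting
weights of the complex $TU\to T^\ast U$. Its value on $X^0_\pi$ is $\Ind_\pi$.

\begin{lemma}\label{lemorient}
An orientation of $(X,s)$ induces an orientation of $(X^0,s^0)$. A framing
$\alpha$ of an equivariant chart $U$ induces a framing $\alpha^0$ of $U^0$,
compatibly with étale maps and changes of sign. Moreover
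$(\alpha\wedge v)^0=\alpha^0\wedge v$ for the line, and
$(\alpha\wedge v)^0=\alpha^0$ for a plane.
\end{lemma}

\begin{proof}
Write $(-)^\mov$ for the sum of the nonzero weight spaces. On $(R_U^0)^\red$
consider the line bundle $D_U=\det\big((T^\ast U)^\mov\big)$. The wedge product
gives
\begin{equation}\label{eqwedge}
D_U\otimes K_{U^0}\simeq K_U\quad\text{over }(R_U^0)^\red.
\end{equation}
At a point $x$, the space $(T_xU/T_xX)^\mov$ is a sum of planes. Write its form
as $\sum y_kz_k$, with the $y_k$ coordinates on the contracting part. The unit
volume $v_x=\bigwedge_k\frac{\sqrt{-1}}2\,dy_k\wedge dz_k$ is canonical, because
a change of the $y_k$ forces the contragredient change of the $z_k$. Wedging
with $v_x$ gives an isomorphism
\[
\det\big((T_x^\ast X)^\mov\big)\simeq D_U|_x,
\]
whose source does not depend on the chart.

On overlaps, this identifies the bundles $D_U$ fibre by fibre, and the cocycle
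condition holds at every point. For the first two moves the identification is
the obvious one, and for a plane it is $\delta\mapsto\delta\wedge v$. So all the
identifications are regular. As the base is reduced, the $D_U$ glue to a line
bundle $D$ on $(X^0)^\red$.

Product with the line wedges both $K_U$ and $K_{U^0}$ with $v$ on the right.
Product with a plane wedges both $K_U$ and $D_U$ with the $2$-form $v$, which
commutes with all forms. Thus \eqref{eqwedge} is compatible with the three
moves. By (D2), its square glues to an isomorphism
$D^{\otimes2}\otimes K_{X^0,s^0}\simeq K_{X,s}|_{(X^0)^\red}$. Put
\[
K^{1/2}_{X^0,s^0}=D^{-1}\otimes K^{1/2}_{X,s}|_{(X^0)^\red},\qquad
\alpha^0=\mathrm{id}_{D^{-1}}\otimes\alpha.
\]
The stated properties of $\alpha^0$ are the compatibilities just checked.
\end{proof}

This is the orientation of \cite[Lemma 4.1]{Des22}, where the moving part of a
quadratic representation is likewise oriented by the duality between its
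contracting and repelling parts.

\subsection{Białynicki-Birula decomposition}

For a framed equivariant chart, Proposition \ref{proplocal} and Section
\ref{secthl} give isomorphisms over $R_U^0$:
\[
b^\pm_U=\omega_{U^0,\alpha^0}^{-1}\circ\beta^\pm_U\circ
\HL^\pm(\omega_{U,\alpha}):\
\HL^\pm P_{X,s}\longrightarrow\LL^{\pm\Ind/2}P_{X^0,s^0}.
\]
They do not depend on $\alpha$. Indeed, two framings differ by a locally
constant sign, and this sign appears in both outer factors.

\begin{theorem}\label{main}
Let $(X,s)$ be an oriented d-critical algebraic space with a $\C^\ast$-action
preserving $s$, and orient $X^0$ by Lemma \ref{lemorient}. There are natural
isomorphisms of shifted perverse sheaves and of shifted monodromic mixed Hodge
modules
\[
\beta^\pm_{X,s}:\HL^\pm P_{X,s}\xrightarrow{\ \simeq\ }
\bigoplus_{\pi\in\Pi}\LL^{\pm\Ind_\pi/2}P_{X^0_\pi,s^0_\pi}.
\]
On each framed equivariant chart they equal $b_U^\pm$, up to signs depending
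only on $(d^+,d^0,d^-)$. They make the following diagram commute:
\begin{equation}\label{polar}
\begin{tikzcd}[column sep=large,row sep=large]
\HL^+P_{X,s}\arrow[r,"{\beta^+_{X,s}}"]
\arrow[d,swap,"{S_X^{-1}\circ\HL^+(\Sigma_{X,s})}"]
& \bigoplus_\pi\LL^{\Ind_\pi/2}P_{X^0_\pi,s^0_\pi}
\arrow[d,"{\bigoplus_\pi\LL^{\Ind_\pi/2}\Sigma_{X^0_\pi,s^0_\pi}}"]\\
\D\HL^-P_{X,s}
& \D\bigoplus_\pi\LL^{-\Ind_\pi/2}P_{X^0_\pi,s^0_\pi}
\arrow[l,"{\D\beta^-_{X,s}}"]
\end{tikzcd}
\end{equation}
\end{theorem}

\begin{proof}
The $R_U^0$ form an étale cover of $X^0$. The isomorphisms $b^\pm_U$ show that
$\LL^{\mp\Ind_\pi/2}\HL^\pm P_{X,s}$ is perverse on $X^0_\pi$. Morphisms of
perverse sheaves, and of monodromic mixed Hodge modules, glue in the étale
topology.

We follow $b^+_U$ through the three moves. It is compatible with étale maps of
charts by Proposition \ref{propetale}. By (D3), Lemma \ref{lemorient} and
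Proposition \ref{propts},
\[
b^+_{U\times E}=b^+_U\quad\text{for the line},\qquad
b^+_{U\times E}=c\,b^+_U\quad\text{for a plane}.
\]
A plane raises $d^+$ by one, and the other two moves preserve it. Hence
$c^{d^+}b^+_U$ is invariant under all three moves. These isomorphisms therefore
agree on overlaps, and they glue to an isomorphism $\beta^+_{X,s}$.

By Proposition \ref{propdual}, the map
$S_X:\D\HL^-P_{X,s}\to\HL^+\D P_{X,s}$ is invertible on each chart, hence
invertible. So there is a unique isomorphism of shifted perverse sheaves
$\beta^-_{X,s}$ which makes \eqref{polar} commute. The same proposition shows
that its restriction to a chart is $b_U^-$, up to a sign depending only on
$(d^+,d^0,d^-)$. It is thus locally a morphism of monodromic mixed Hodge
modules, and these local morphisms glue because $rat$ is faithful.

No choices remain in the construction. It commutes with equivariant étale maps
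$X'\to X$ of oriented d-critical spaces, since a framed equivariant chart of
$X'$ is also one of $X$.
\end{proof}

\section{A technical lemma}\label{secttech}

\subsection{Equivariant germs}

Let $Y$ be an affine scheme with a $\C^\ast$-action and a fixed point $y$. A
\emph{neighbourhood} of $y$ is a pointed equivariant étale map
$(Y',y')\to(Y,y)$ with $Y'$ affine. To work with the \emph{germ} of $Y$ is to
allow functions and equivariant maps that are defined only on some
neighbourhood. An equivariant map which is étale at the base point is then an
isomorphism of germs. We use three elementary facts.
\begin{enumerate}
\item[(G1)] An invariant open set containing $y$ contains an invariant affine
one. Indeed, invert a homogeneous function which vanishes on the complement and
not at $y$.

\item[(G2)] A smooth germ is isomorphic to the germ of its tangent
representation, by a choice of homogeneous local coordinates.

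\item[(G3)] Let $Z\subset Y$ be closed and invariant, with $y\in Z$. After
shrinking, every neighbourhood $Z'$ in $Z$ is the restriction of a neighbourhood
in $Y$. Indeed, embed $Z'$ equivariantly in $Z\times\C^m$. Near the base point
its ideal is generated by $m$ homogeneous functions with invertible Jacobian in
the last $m$ variables. Lift them to homogeneous functions on $Y\times\C^m$ and
take their zero scheme.
\end{enumerate}
By (G3), a homogeneous function on the germ of $Z$ extends to a homogeneous
function on the germ of $Y$.

\subsection{Comparison of equivariant charts}

\begin{lemma}\label{lemcompare}
Let $(U,f)$ and $(V,g)$ be equivariant charts and let $x$ be a fixed point of
$R_U\times_XR_V$. There are quadratic representations $E$ and $E'$, an
equivariant chart $W$, and equivariant étale maps of charts
\[
U\times E\longleftarrow W\longrightarrow V\times E'
\]
such that $x$ is in the image of $R_W\to R_U\times_XR_V$.
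\end{lemma}

\begin{proof}
We work with germs at $x$. An affine neighbourhood of $x$ in $R_U\times_XR_V$,
which exists by \cite[Section 4.1]{AHR}, identifies the germs of $R_U$ and
$R_V$; call this germ $R$. By (G2) we may regard $U$ and $V$ as representations.
We must find an equivariant isomorphism of germs $U\times E\simeq V\times E'$
which preserves the functions and is the identity on $R$. Whenever we expand a
homogeneous function in homogeneous generators of an ideal, we take the
coefficients to be homogeneous of the matching weights. This makes all the maps
below equivariant.

\emph{An embedding.} By (G3), the inclusion $R\to V$ extends to $\Phi:U\to V$.
Let $a_1,\dots,a_m$ be homogeneous generators of $I_U$. By (D1),
\[
f-g\circ\Phi=\sum_ka_kb_k\qquad\text{with }b_k\in I_U.
\]
Let $E'=\C^{2m}$, with coordinates $y_k,z_k$ of the same weights as $a_k,b_k$
and with the form $q'=\sum y_kz_k$. Put $h=g\boxplus q'$. The map
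\[
\Psi=(\Phi,a,b):U\to V\times E'
\]
is the identity on $R$ and satisfies $h\circ\Psi=f$. Its differential at $x$ is
injective, because the $da_k$ cut out $T_xR$, on which $d\Phi$ is injective. Let
$E$ be an invariant complement of the image of this differential. The map
$(u,e)\mapsto\Psi(u)+e$ identifies the germs $U\times E$ and $V\times E'$. In
these coordinates, $h(u,0)=f(u)$ and $\Crit(h)=R\times0$.

\emph{The linear term.} Write $h(u,e)\equiv f(u)+\ell(u)e$ modulo $(e)^2$. As
$dh$ vanishes on $R\times0$, the coefficients of $\ell$ lie in $I_U$, which is
generated by the partial derivatives of $f$. So $\ell(u)e=df_u(A(u)e)$ for some
$A:U\to\Hom(E,U)$. Compose $h$ with the automorphism
$(u,e)\mapsto(u-A(u)e,e)$. The linear term disappears, and
\[
h(u,e)=f(u)+B_{u,e}(e)\qquad\text{for some }B:U\times E\to\Sym^2E^\vee.
\]
The form $q=B_{0,0}$ is invariant. It is nondegenerate, because the kernel of
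the Hessian of $h$ is $T_xR\times0$.

\emph{The quadratic term.} Consider the map $C\mapsto q\circ C$ from the
$q$-self-adjoint endomorphisms of $E$ to $\Sym^2E^\vee$. It is equivariant, and
it is étale at the fixed point $C=1$. It is therefore an isomorphism of germs,
so $B_{u,e}=q\circ C_{u,e}$ for an equivariant $C$ with $C_{0,0}=1$. The
automorphism $(u,e)\mapsto(u,C_{u,e}e)$ pulls $f\boxplus q$ back to $h$.

Both automorphisms are the identity on $U\times0$, and hence on $R$.
\end{proof}

\end{document}
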